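\documentclass[preprint,11pt]{elsarticle}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{crit}[theorem]{Criterion}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Approximating hidden chaotic attractors in the Hausdorff distance via random parameter switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Parameter Switching (PS) algorithm integrates $\dot x=f(x)+pAx$ while $p$ is switched within a finite set, in order to reproduce an attractor belonging to the mean value of $p$. Its known error bounds hold on finite time intervals. Here the limit sets themselves are compared. Periodic switching is shown to fail in general: for a certain hidden chaotic attractor, every periodic scheme traps almost every nearby orbit close to one cycle. Convergence is restored by tossing a coin between two switching words. Under a condition on the linearized system, the $\omega$-limit set of a single numerical orbit then almost surely approximates the whole attractor in the Hausdorff distance. No hyperbolicity is assumed. The error is bounded from above and below, and it has the order of the step size when the attraction is exponential. The condition is proved for all hidden attractors of generic systems, of a generalized Lorenz system and of the Rabinovich--Fabrikant system.
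\end{abstract}

\maketitle

\textbf{Danca, Kuznetsov and Chen \cite{DKC} bound the distance between a switched and an averaged solution on $[0,T]$ by a multiple of $he^{CT}$, where $h$ is the step size, and infer that the PS algorithm approximates every attractor, hidden ones included. Such a bound says nothing as $T\to\infty$. We show that the inference is false for periodic switching if approximation means Hausdorff convergence of $\omega$-limit sets. We then prove this convergence, with a rate, for two random schemes that use the same parameter values.}

\section{Introduction}

An attractor is \emph{hidden} if its basin misses some neighborhood of each equilibrium \cite{LK}. In particular, it contains no equilibrium. Consider the Initial Value Problem (IVP)
\begin{equation}\label{ivp}
\dot x=f(x)+pAx,\qquad x(0)=x_0\in\R^n,
\end{equation}
where $A$ is a constant matrix and $p$ is a real parameter. The PS algorithm aims at an attractor $\cA$ belonging to a value $p^*$ that cannot be set directly. It does so by switching rapidly among available values whose weighted mean is $p^*$.

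Convergence of the solutions on finite intervals is treated in \cite{MTD,D13,DF,DKC}. Danca and Fe\v{c}kan \cite{DF} also show that trapping regions persist. The later statements on approximation and decomposition of attractors \cite{DFKC,DC} rest on the same finite-time convergence. These results keep the switched orbit near $\cA$, but they do not show that its limit set comes near every point of $\cA$.

The same difficulty is familiar in numerical dynamics. Attracting sets persist under discretization \cite{KL}. Two-sided convergence of attractors requires more, for example that the attractor be built from unstable manifolds of hyperbolic equilibria \cite{SH}, which a hidden chaotic attractor never is. Gr\"une \cite{G} characterizes two-sided convergence, with rates, through uniform attraction properties of the numerical attractors. Those properties concern the unknown numerical dynamics, and those attractors can be larger than the limit set of one orbit.

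The idea that noise makes an orbit explore a whole attractor goes back at least to Ruelle \cite{R}, whose noise acts in all directions. Colonius and Kliemann \cite{CK} relate control sets to chain recurrent sets as the control range shrinks to zero, under an ``inner pair'' condition; see \cite{CGK} for stochastic counterparts. These are the closest antecedents of Theorem \ref{main} below. They are qualitative and use a continuum of small perturbations around zero. In the PS algorithm the perturbation $p-p^*$ has fixed size, takes finitely many values and may never vanish. For the related random splitting method, finite-time convergence and ergodicity are studied in \cite{AMM}.

Section 2 introduces the random schemes, proves the Hausdorff estimate and shows that its hypothesis is generic. Section 3 verifies the hypothesis for the two systems of \cite{DKC} and gives the counterexample for periodic switching. All results are analytical.

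\section{Random Parameter Switching algorithm}

\subsection{Description and convergence of the algorithm}

Let $f\in C^2(\R^n,\R^n)$; no global Lipschitz condition is imposed. Fix values $p_1<\dots<p_N$, $N\ge2$, and positive integer weights $m_i$. Put
\[
m=\sum_i m_i,\qquad p^*=\frac1m\sum_i m_ip_i,\qquad G(x)=Ax,\qquad F_p=f+pG,\qquad F=F_{p^*}.
\]
Let $\varphi_t$ be the flow of the averaged equation $\dot x=F(x)$, and write $[X,Y]=DY\,X-DX\,Y$. One integration step with the value $p$ is assumed to have the form
\begin{equation}\label{step}
x\mapsto x+hF_p(x)+\tfrac12h^2DF_p(x)F_p(x)+O(h^3),
\end{equation}
uniformly on bounded sets. This covers the exact flow and the standard Runge--Kutta method.

The word $W=[m_1p_1,\dots,m_Np_N]$ prescribes $m_1$ steps with $p_1$, then $m_2$ steps with $p_2$, and so on. The periodic algorithm repeats $W$. The random algorithm divides time into \emph{cells} of length $\ell$. In each cell it executes one of two words $W_+$, $W_-$, chosen by an independent toss of a fair coin. There are two schemes, each with a \emph{strength} $\delta$ and a \emph{direction} $V$.

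\begin{itemize}
\item[(R)] \emph{Reordering.} Here $W_+=W$, and $W_-$ is $W$ read backwards. Set
\[
\ell=mh,\qquad \delta=h,\qquad V=\frac{\Gamma}{2m}[F,G],\qquad \Gamma=\sum_{i<j}m_im_j(p_j-p_i)>0.
\]
\item[(D)] \emph{Dithering.} Write down $M$ copies of $W$. To obtain $W_+$, change the very first step from $p_1$ to $p_N$. To obtain $W_-$, change the very last step from $p_N$ to $p_1$. Set
\[
\ell=Mmh,\qquad \delta=\frac1M,\qquad V=\frac{p_N-p_1}{m}\,G.
\]
\end{itemize}
We always take $\ell\le1$, so that $h\le\delta$. The \emph{switched attractor} $\Omega$ is the set of accumulation points of the sequence of all computed iterates.

An \emph{$\eps$-solution} is an absolutely continuous curve with $|\dot z-F(z)|\le\eps$ almost everywhere. Adding a linear function on the first or last unit of time gives the following endpoint correction.

\begin{itemize}
\item[(E)] Let an $\eps$-solution of duration at least $1$ lie in a fixed bounded set. Either endpoint can be moved by a vector $e$, $|e|\le1$, so that the result is an $(\eps+C|e|)$-solution.
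\end{itemize}

\noindent\textbf{Assumption H1.} The nonempty compact invariant set $\cA$ of $\varphi_t$ is asymptotically stable, with basin $\mathcal B$. It is also chain transitive: for all $a,b\in\cA$ and $\eps>0$, some $\eps$-solution leads from $a$ to $b$.

\medskip
By (E), the $\omega$-limit set of any bounded orbit is chain transitive. From now on, an \emph{attractor} of the averaged equation means a set satisfying H1.

Let $\cA^\eps$ be the set of points reached by $\eps$-solutions starting in $\cA$, and let
\[
\eta(\eps)=\sup_{x\in\cA^\eps}d(x,\cA).
\]
These are versions of the inflated attractor of \cite{KK} and the robustness gain of \cite{G}. They depend on the averaged equation alone.

Along the orbit of $a$, consider the adjoint equation
\begin{equation}\label{adj}
\dot\lambda=-DF(\varphi_ta)^{\mathsf T}\lambda .
\end{equation}
For any $C^1$ vector field $Y$, evaluated along the orbit,
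\begin{equation}\label{der}
\frac{d}{dt}(\lambda\cdot Y)=\lambda\cdot[F,Y].
\end{equation}

\noindent\textbf{Assumption H2.} For each $a\in\cA$, the only solution of \eqref{adj} that is bounded on $[0,\infty)$ and satisfies there
\begin{equation}\label{ann}
\lambda(t)\cdot F(\varphi_ta)=\lambda(t)\cdot V(\varphi_ta)=0
\end{equation}
is the zero solution.

\medskip
By \eqref{der}, H2 for (R) implies H2 for (D). Denote the Hausdorff distance by $D_H$.

\begin{theorem}\label{main}
Assume H1 and H2 for the chosen scheme, and let $K\subset\mathcal B$ be compact. There are $c,C,\delta_0,\ell_0>0$, independent of $h$ and $M$, with the following property. If $\delta\le\delta_0$ and $\ell\le\ell_0$, then for every $x_0\in K$ the numerical orbit is bounded and, almost surely,
\begin{equation}\label{incl}
d(b,\Omega)\le C\delta\quad\text{for all } b\in\cA^{c\delta},\qquad\qquad \Omega\subset\overline{\cA^{C\delta}} .
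\end{equation}
In particular, every point of $\cA$ is within $C\delta$ of $\Omega$, and
\begin{equation}\label{haus}
\eta(c\delta)-C\delta\ \le\ D_H(\Omega,\cA)\ \le\ \eta(C\delta).
\end{equation}
Moreover, $\eta(\eps)\to0$ as $\eps\to0$. If $d(\varphi_tx,\cA)\le C'e^{-\alpha t}d(x,\cA)$ for some $C',\alpha>0$, all $t\ge0$ and all $x$ near $\cA$, then $\eta(\eps)=O(\eps)$.
\end{theorem}

\begin{proof}
We show that suitable coin tosses make the orbit follow any $c\delta$-solution. Steering a chaotic orbit through the linearized equation is in the spirit of \cite{OGY}. Write $\cN_r$ for the closed $r$-neighborhood of $\cA$. The constant $C$ may increase from line to line.

\medskip\noindent\emph{Step 1: one cell.} Let $\Psi_\pm$ be the map produced by $W_\pm$. We claim that, uniformly on bounded sets and for small $\ell$,
\begin{equation}\label{cell}
\Psi_\pm(x)=\varphi_\ell(x)\pm\delta\ell\,V(x)+O(\delta\ell^2),
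\end{equation}
and that the $k$th iterate inside the cell equals $\varphi_{kh}(x)+O(h)$.

Compose $m$ steps \eqref{step} with values $q_1,\dots,q_m$, and put $Y=\sum_jF_{q_j}$. Since $[F_{q_i},F_{q_j}]=(q_j-q_i)[F,G]$, the result is
\[
x+hY+\tfrac12h^2DY\,Y+\tfrac12h^2\sum_{i<j}(q_j-q_i)[F,G]+O(h^3).
\]
For $W$ and its reverse, $Y=mF$, and this equals $\varphi_{mh}(x)\pm\frac12\Gamma h^2[F,G](x)+O(h^3)$. That proves the claim for (R).

In (D), each unchanged copy of $W$ acts as $\varphi_{mh}+O(h^2)$, and the changed copy acts as $\varphi_{mh}\pm h(p_N-p_1)G+O(h^2)$. Within the cell the state moves by $O(\ell)$, and $D\varphi_t=I+O(\ell)$. Summing the errors gives
\[
\Psi_\pm(x)=\varphi_\ell(x)\pm h(p_N-p_1)G(x)+O(Mh^2+h\ell),
\]
and an error $O(h)$ at the intermediate steps. Since $\delta\ell=mh$, this is \eqref{cell}.

\medskip\noindent\emph{Step 2: linear stabilization.} We find $T\ge2$ and $r,\rho\in(0,1]$, with $\cN_{2r}\subset\mathcal B$, such that the following holds. For $y\in\cN_r$ and $|\xi|\le\rho$ there are a measurable $v:[0,T]\to[-1,1]$ and a number $\tau\in[-1,1]$ with
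\begin{equation}\label{stab}
\Big|D\varphi_T(y)\xi+\int_0^T\psi_y(t)v(t)\,dt+\tau F(\varphi_Ty)\Big|\le\frac\rho2,
\end{equation}
where $\psi_y(t)=D\varphi_{T-t}(\varphi_ty)V(\varphi_ty)$.

First, there is $T\ge2$ such that every solution of \eqref{adj} with $a\in\cA$ satisfying \eqref{ann} on $[0,T]$ has $|\lambda(0)|\le\frac14|\lambda(T)|$. Otherwise, take violating solutions $\lambda_j$ on $[0,T_j]$, with $T_j\to\infty$. Normalize them so that $\max|\lambda_j|=|\lambda_j(t_j)|=1$. If $T_j-t_j\to\infty$ along a subsequence, then a limit of $\lambda_j(t_j+\cdot)$, taken together with a limit of the base points in $\cA$, contradicts H2. If $T_j-t_j$ is bounded, then $|\lambda_j(T_j)|$ is bounded away from zero, and hence so is $|\lambda_j(0)|$. A limit of the unshifted $\lambda_j$ then contradicts H2.

Fix this $T$. For a unit vector $\mu$, let $\lambda$ solve \eqref{adj} along the orbit of $y$ with $\lambda(T)=\mu$. Then $\mu\cdot\psi_y(t)=\lambda(t)\cdot V(\varphi_ty)$, and $\lambda\cdot F$ is constant by \eqref{der}. Put
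\[
\Sigma(y,\mu)=|\mu\cdot F(\varphi_Ty)|+\int_0^T|\mu\cdot\psi_y(t)|\,dt .
\]
For $y\in\cA$, the equality $\Sigma=0$ implies $|\lambda(0)|\le\frac14$. By compactness there is $\rho\in(0,1]$ such that
\[
\rho|\lambda(0)|<\tfrac12\rho+\Sigma(y,\mu)\qquad(y\in\cA,\ |\mu|=1).
\]
By continuity this persists for $y\in\cN_r$ with $r$ small. The right side is the support function of the compact convex set of all vectors $\int_0^T\psi_yv\,dt+\tau F(\varphi_Ty)+e$ with $|v|\le1$, $|\tau|\le1$, $|e|\le\rho/2$. Since $|\mu\cdot D\varphi_T(y)\xi|=|\lambda(0)\cdot\xi|\le\rho|\lambda(0)|$, this set contains $-D\varphi_T(y)\xi$. That is \eqref{stab}.

\medskip\noindent\emph{Step 3: confinement.} Enlarge $K$ to contain $\cN_{2r}$. By asymptotic stability there is $T_r>0$ with $\varphi_t(K)\subset\cN_{r/2}$ for $t\ge T_r$. For small $\eps$, Gronwall's inequality keeps an $\eps$-solution starting in $K$ within $r/2$ of the exact solution during $[0,2T_r]$. Restarting at the times $T_r,2T_r,\dots$ shows that it stays in a fixed bounded set and lies in $\cN_r$ for all $t\ge T_r$. If it starts in $\cA$, it lies in $\cN_r$ for all $t\ge0$.

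The same argument applies to every smaller $r$, so $\eta(\eps)\to0$. Under exponential attraction there is $T'$ with $d(z(t+T'),\cA)\le\frac12d(z(t),\cA)+C\eps$ for every $\eps$-solution starting in $\cA$. This gives $\eta(\eps)=O(\eps)$.

Let $y_i$ be the numerical state at time $i\ell$, and interpolate by
\[
\hat z(i\ell+t)=\varphi_t(y_i)+\frac t\ell\big(y_{i+1}-\varphi_\ell(y_i)\big),\qquad 0\le t\le\ell .
\]
By \eqref{cell} and induction over the cells, for small $\delta$ and $\ell$ the curve $\hat z$ is a $C\delta$-solution that stays in the bounded set above. The $k$th iterate is within $C\delta$ of $\hat z(kh)$. Hence, \emph{for every sequence of tosses}, the orbit is bounded and $y_i\in\cN_r$ whenever $i\ell\ge T_r$.

\medskip\noindent\emph{Step 4: following a $c\delta$-solution.} Let $y$ be the state at the start of a cell after time $T_r$. Let $z$ be a $c\delta$-solution on $[0,\infty)$ starting in $\cN_r$, and suppose that $|y-z(s)|\le\rho\delta$ for some $s$. Put $J=\lceil T/\ell\rceil$. We choose the next $J$ tosses so that the resulting state $y'$ satisfies
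\begin{equation}\label{round}
|y'-z(s')|\le\rho\delta\quad\text{for some $s'$ with }|s'-s-J\ell|\le\delta .
\end{equation}

Take $v,\tau$ from Step 2 for $\xi=(y-z(s))/\delta$, and extend $v$ by zero. Choose signs $\sigma_i=\pm1$ successively so that
\begin{equation}\label{sd}
\Big|\ell\sum_{i<k}\sigma_i-\int_0^{k\ell}v\,dt\Big|\le\ell,\qquad 0\le k\le J.
\end{equation}
This is possible because subtracting the next integral leaves the error in $[-2\ell,2\ell]$, and one of $\pm\ell$ brings it back. (This is first-order sigma-delta rounding, see \cite{DD}.)

Relabel the states produced by these signs as $y_0=y,\dots,y_J=y'$. By Step 3 and Gronwall's inequality, $y_i=\varphi_{i\ell}(y)+O(\delta)$. The flow has bounded derivatives up to order two on $[0,T+2]\times\cN_{2r}$. With $\Delta=\delta(\delta+\ell)$, \eqref{cell} therefore gives
\begin{align*}
y'-\varphi_{J\ell}(y)&=\sum_{i<J}\big[\varphi_{(J-i-1)\ell}(y_{i+1})-\varphi_{(J-i-1)\ell}(\varphi_\ell y_i)\big]\\
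&=\delta\ell\sum_{i<J}\sigma_i\psi_y(i\ell)+O(\Delta)=\delta\int_0^T\psi_yv\,dt+O(\Delta).
\end{align*}
The last equality follows from \eqref{sd} by summation by parts, since $\psi_y$ is uniformly Lipschitz. Taylor's formula also gives
\[
\varphi_{J\ell}(y)=\varphi_{J\ell-\tau\delta}(z(s))+\delta D\varphi_T(y)\xi+\delta\tau F(\varphi_Ty)+O(\Delta).
\]
Set $s'=s+J\ell-\tau\delta$. Gronwall's inequality gives $|z(s')-\varphi_{s'-s}(z(s))|\le Cc\delta$, with $C$ independent of $c$. Hence, by \eqref{stab},
\[
|y'-z(s')|\le\delta\big(\tfrac12\rho+C(c+\delta+\ell)\big).
\]
Fixing $c,\delta_0,\ell_0$ small proves \eqref{round}.

Now let a $c\delta$-solution lead from $y$ to a point $b$ in time at most $L$. Continue it by the flow, and apply \eqref{round} repeatedly, starting from $s=0$. Each round advances $s$ by at least $1$. During a round, the iterates and $z$ both stay within $C\delta$ of the same exact solution, and the iterates are spaced by $h\le\delta$ in time. So some choice of
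\[
J_*=(\lfloor L\rfloor+1)J
\]
tosses brings an iterate within $C\delta$ of $b$.

\medskip\noindent\emph{Step 5: the limit set.} Fix $b\in\cA^{c\delta}$. There is $L=L(b,\delta)$ such that every $y\in\cN_r$ is joined to $b$ by a $c\delta$-solution of duration at most $L$. Indeed, take a finite $\eps$-net of $\cA$, with $\eps$ much smaller than $c\delta$. By H1, each point of the net is joined to $b$. The flow takes $\cN_r$ into $\cN_\eps$ in a fixed time, and (E) moves the endpoint onto the net.

Split the tosses after time $T_r$ into groups of $J_*$. Whatever the past, each group brings an iterate within $C\delta$ of $b$ with probability at least $2^{-J_*}$. Almost surely this happens infinitely often, and then $d(b,\Omega)\le C\delta$. A countable dense set of points $b$ gives the first part of \eqref{incl}.

In particular, $\hat z$ almost surely comes within $C\delta$ of $\cA$ at some time $t_1$. For $kh\ge t_1+2$, apply (E) at both ends of $\hat z|_{[t_1,kh]}$. This shows that the $k$th iterate belongs to $\cA^{C\delta}$, which gives the second part of \eqref{incl}.

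Finally, (E) yields $\cN_\eps\subset\cA^{C\eps}$, so $\eps\le\eta(C\eps)$ for small $\eps$. After enlarging $C$, both inequalities in \eqref{haus} follow from \eqref{incl}.
\end{proof}

\begin{remark}
\begin{itemize}
\item[i)] Chain transitivity is necessary. If $D_H(\Omega,\cA)\to0$ as $\delta\to0$, then $\hat z$ passes near any $a\in\cA$ and later near any $b\in\cA$, and (E) joins them.
\item[ii)] H2 cannot simply be dropped. If $A=0$ and the exact flow is used, a periodic point of a chaotic attractor stays periodic.
\item[iii)] The order $h$ cannot be improved in general. An equilibrium whose eigenvalues have negative real parts satisfies H1 and H2. If $Ax\ne0$ there, each step with $p_1$ moves the state by an amount of order $h$.
\end{itemize}
\end{remark}

\subsection{Implementation of the algorithm}

Neither scheme observes the state; the controls above occur only in the proof. Scheme (R) has no tuning parameter and keeps the mean $p^*$ exactly in each period. It is an instance of the random ordering suggested in \cite[Remark 1]{DKC}.

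Scheme (D) has long-run mean $p^*$ almost surely. The choice $M=\lfloor\ell_0/(mh)\rfloor$ gives $\delta=O(h)$. The choice $M=\lceil1/(h|\log h|)\rceil$ needs no knowledge of the system and gives $\delta\le h|\log h|$.

By Step 5, the expected time after $T_r$ needed to come within $C\delta$ of $b$ is at most $C(1+L)2^{C(1+L)/\ell}$. For (D) with the first choice of $M$, this is polynomial in $1/h$ whenever $L=O(|\log h|)$. For (R) this bound is at least exponential in $1/h$.

Write $\ad_FY=[F,Y]$. Differentiating \eqref{ann} by means of \eqref{der} gives a test for H2.

\begin{crit}\label{rank}
Let $f$ be $C^\infty$. If every forward orbit in $\cA$ contains a point at which $F$ and the fields $\ad_F^jG$, $j\ge1$, span $\R^n$, then H2 holds for both schemes.
\end{crit}

The absence of equilibria now becomes an advantage.

\begin{coro}\label{generic}
Let $n\ge2$ and $A\neq0$. For a residual set of $f\in C^\infty(\R^n,\R^n)$ in the Whitney topology, Theorem \ref{main} applies, with either scheme, to every hidden attractor at every value of $p^*$. The same holds for Lebesgue-almost every polynomial $f$ of degree at most $d$, for each $d\ge2n+1$.
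\end{coro}

\begin{proof}
We use a jet transversality argument of the kind applied to singular trajectories in \cite{BK}. Let $k=2n+1$, and let $x(t)$ be the orbit of a point $x$ with $F(x)\ne0$. Up to terms containing only lower derivatives of $F$,
\[
\ad_F^jG=-D^jF[F,\dots,F,G],\qquad x^{(j+1)}(0)=D^jF[F,\dots,F]\qquad(j\ge1).
\]
A symmetric product of nonzero vectors is nonzero. Hence the second expression is a surjective linear function of $D^jF(x)$, and so is the first if $Ax\ne0$.

Consider two conditions on the pair formed by $p^*$ and the $k$-jet of $f$ at $x$:
\begin{itemize}
\item[(a)] $F(x)\neq0$, $Ax\ne0$, and $\ad_FG,\dots,\ad_F^kG$ do not span $\R^n$ at $x$;
\item[(b)] $F(x)\ne0$ and $Ax^{(j)}(0)=0$ for $2\le j\le k$.
\end{itemize}
By the triangular structure just noted, they define semialgebraic sets of codimension at least $k-n+1=n+2$ and $k-1\ge n+2$, respectively. Projecting out $p^*$ leaves a finite union of submanifolds of the jet space, each of codimension greater than $n$. By Thom's transversality theorem, the jets of a residual set of $f$ avoid them. For polynomials, the map from (coefficients, $x$) to jets is a submersion. The exceptional coefficients therefore form a semialgebraic set of positive codimension.

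For the remaining $f$, every nonconstant forward orbit contains a point with $Ax\ne0$, because (b) fails. At that point the brackets span $\R^n$, because (a) fails. Criterion \ref{rank} applies.
\end{proof}

\section{Hidden chaotic attractors approximated with the random PS algorithm}

A genericity statement does not cover a given equation. We therefore verify H2 directly for the two systems of \cite{DKC}, and then turn to the counterexample. In the first two subsections the coordinates are $(x,y,z)$ and $p=p^*$. Auxiliary letters are local to each proof.

For a compact invariant set $\cA$, let $Z$ be the set of points of $\cA$ for which \eqref{adj} has a nonzero solution, bounded or not, satisfying \eqref{ann} for $t\ge0$. Normalizing $|\lambda(0)|=1$ shows that $Z$ is compact. For a polynomial system, \eqref{ann} extends to all $t\in\R$ by analyticity, so $Z$ is invariant. It suffices to prove that $Z$ is empty.

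\subsection{Generalized Lorenz system}

With the coefficient $a=-1/2$ used in \cite{DKC}, the system is
\begin{equation}\label{gl}
\dot x=\tfrac p2(y-x)+\tfrac12yz,\qquad \dot y=px-y-xz,\qquad \dot z=-z+xy .
\end{equation}

\begin{theorem}\label{thgl}
For $p\ge3$, every compact invariant set of \eqref{gl} without equilibria satisfies H2 for scheme (D).
\end{theorem}

\begin{proof}
Here $G=(\frac12(y-x),\,x,\,0)$ and
\[
-[F,G]=\big(\tfrac12y+xz+\tfrac14yz,\ -x+\tfrac12xz-yz,\ Q\big),\qquad Q=x^2-\tfrac12xy+\tfrac12y^2 .
\]
Orbits on the $z$-axis tend to the origin, so $\cA$ avoids this axis. Thus $G\ne0$ and $Q>0$ on $\cA$.

Suppose $Z\neq\emptyset$. Start an orbit at a point where $z$ is minimal on $Z$, and let $\lambda$ be a corresponding adjoint solution. By \eqref{der}, $\lambda\cdot[F,G]=0$. Since $Q>0$, it follows that $(\lambda_1,\lambda_2)\ne0$.

At $t=0$ we have $\dot z=0$. Both $F$ and $G$ then lie in the $(x,y)$-plane and are orthogonal to $(\lambda_1,\lambda_2)$, so $F=kG$ with $k\ne0$. As $\ddot z=kQ$ at a minimum, $k>0$. The equation $F=kG$ reads
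\[
z=xy,\qquad (p-k)x=y+xz,\qquad (p-k)(y-x)+yz=0 .
\]
If $x=0$ then $y=0$, so $x\ne0$. With $r=y/x$ we obtain, at $t=0$,
\begin{equation}\label{min}
z=rx^2,\qquad p-k=r+z,\qquad z(2r-1)=r(1-r).
\end{equation}
Thus either $r=z=0$, or $x^2(2r-1)=1-r$ and $\frac12<r<1$.

For $t$ near $0$, the relations $\lambda\cdot G=\lambda\cdot[F,G]=0$ give
\[
\lambda=\mu\big(x,\ \tfrac12(x-y),\ -\tfrac12\nu\big),\qquad \mu\ne0,\qquad \nu=2z+\frac{4r-2+z}{2-r+r^2}.
\]
The first and third adjoint equations are
\[
\dot\lambda_1=\tfrac p2\lambda_1-(p-z)\lambda_2-y\lambda_3,\qquad \dot\lambda_3=-\tfrac y2\lambda_1+x\lambda_2+\lambda_3 .
\]
The first gives $\dot\mu/\mu=\frac12\big(p-z(2r-1)+r\nu\big)$. The other then becomes
\begin{equation}\label{nu1}
\dot\nu=x^2(2r-1)+\nu\big(1-\tfrac12p+\tfrac12z(2r-1)-\tfrac12r\nu\big).
\end{equation}
On the other hand, at $t=0$ we have $\dot z=0$ and $\dot r=\frac k2(2+r-r^2)$. Differentiating the formula for $\nu$ and using \eqref{min} gives
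\begin{equation}\label{nu2}
\dot\nu=\frac{3k}2\Big(\frac{2+r-r^2}{2-r+r^2}\Big)^2>0 .
\end{equation}

If $r=z=0$, then $k=p$ and $\nu=-1$. Equations \eqref{nu1} and \eqref{nu2} give $p=-1-x^2$, which is impossible.

If $\frac12<r<1$, then $z\ge1-r$ and $2-r+r^2<2$, so $\nu\ge2z+2r-1\ge1$. The bracket in \eqref{nu1} is then at most $1-\frac12p-\frac12r^2\le-\frac12$. Hence $\dot\nu\le1-r-\frac12<0$, contradicting \eqref{nu2}.
\end{proof}

\begin{example}
Take the values $5$ and $9$ with equal weights, so that $p^*=7$, as in \cite{DKC}. A cell consists of $M$ pairs $(5,9)$, and the coin either changes its first entry to $9$ or its last entry to $5$. The estimates \eqref{incl} and \eqref{haus} hold for every hidden attractor of \eqref{gl} at $p=7$.
\end{example}

\subsection{Rabinovich--Fabrikant system}

This system is
\begin{equation}\label{rf}
\dot x=y(z-1+x^2)+ax,\qquad \dot y=x(3z+1-x^2)+ay,\qquad \dot z=-2z(p+xy),
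\end{equation}
with $a=0.1$. It has the form \eqref{ivp} with $A=\operatorname{diag}(0,0,-2)$.

\begin{theorem}\label{thrf}
For $0.1\le p\le1$, every compact invariant set of \eqref{rf} without equilibria satisfies H2 for both schemes.
\end{theorem}

\begin{proof}
It is enough to treat (R). Orbits on the $z$-axis tend to the origin. On the invariant plane $z=0$ we have $\frac{d}{dt}(x^2+y^2)=2a(x^2+y^2)$, so orbits there tend to the origin in backward time. Hence $z\ne0$ and $(x,y)\ne0$ on $\cA$. Also, $(x,y)$ cannot be constant along an orbit in $\cA$: the first two equations would make $z$ constant too, giving an equilibrium.

Put
\[
H=\tfrac12(3x^2-y^2),\qquad g=4xy(x^2-1)+a(3x^2-y^2),\qquad R=3x^2(x^2+y^2)-3x^2-y^2 .
\]
Direct calculation gives $\dot H=g$ and $y\,\partial_xg+3x\,\partial_yg=4R$.

Consider an orbit in $Z$ with its solution $\lambda$. By \eqref{der}, $\kappa=z\lambda_3$ is constant. The third adjoint equation then gives $y\lambda_1+3x\lambda_2=0$. So $(\lambda_1,\lambda_2)=\mu\nabla H$, with gradients taken in $(x,y)$. The first two adjoint equations become
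\[
\dot\mu\,\nabla H+\mu\nabla g=2\kappa\nabla(xy).
\]
Take the scalar product with $(y,3x)$, and also write out $\lambda\cdot F=0$. This gives
\begin{equation}\label{two}
2\mu R=\kappa(3x^2+y^2),\qquad \mu g=2\kappa(p+xy).
\end{equation}

If $\kappa=0$, then $\mu\neq0$, so $R=g=0$ and $H$ is constant along the orbit. Substituting $y^2=3x^2-2H$ turns $R=0$ into a quartic equation for $x$. Then $(x,y)$ is constant, which was excluded. Therefore $\kappa\ne0$ for every orbit in $Z$, and $R$ has no zero on $Z$.

Suppose $Z\ne\emptyset$, and let $Z'\subset Z$ be an orbit closure. It is connected, so $R$ has one sign on it. Where $H$ is maximal or minimal on $Z'$ we have $g=0$, and hence $xy=-p$ by \eqref{two}. At such a point, $s=x^2$ satisfies
\[
P(s):=(4p-3a)s^2-4ps+ap^2=0,
\]
and
\[
H=\tfrac12\Big(3s-\frac{p^2}s\Big),\qquad R=3s(s-1)+p^2\Big(3-\frac1s\Big).
\]
The leading coefficient of $P$ is positive, while $P(0)>0$, $P(\frac13)<0$ and $P(1)<0$. So one root lies in $(0,\frac13)$, where $R<0$, and the other lies in $(1,\infty)$, where $R>0$.

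The maximum and the minimum of $H$ thus correspond to the same root, and $H$ is constant on $Z'$. Every point of $Z'$ is then an extremum, so $(x,y)$ takes finitely many values and is constant along the orbit. This was excluded.
\end{proof}

\begin{example}
The words $[1\cdot0.28,\,2\cdot0.289,\,2\cdot0.29]$ and $[1\cdot0.265,\,1\cdot0.278]$ of \cite{DKC} have means $0.2876$ and $0.2715$. If a coin decides whether each period is run forwards or backwards, then \eqref{incl} and \eqref{haus} hold with $\delta=h$ for every hidden attractor at these values.
\end{example}

\begin{remark}
Theorems \ref{thgl} and \ref{thrf} require no knowledge of where the attractor lies. They do not prove that the sets plotted in \cite{DKC} are asymptotically stable rather than, for instance, long transients. That is a separate question about the unswitched equations.
\end{remark}

\subsection{Solenoid system}

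The last system shows that the coin in Theorem \ref{main} cannot be removed. It combines Smale's solenoid \cite{S} with a neutral fixed point of Pomeau--Manneville type \cite{PM}.

\begin{theorem}\label{counter}
For any $p^*$ there is a $C^\infty$ system \eqref{ivp} in $\R^{10}$ whose averaged equation has no equilibria and has an attractor $\cA$, with an open neighborhood $\mathcal O$ and a closed orbit $\gamma\subsetneq\cA$, such that:
\begin{itemize}
\item[i)] $\cA$ has positive entropy, is the $\omega$-limit set of a residual set of points of $\mathcal O$, and satisfies H1 and H2 for both schemes;
\item[ii)] for every periodic scheme with mean $p^*$ and at least two distinct values, and for all small $h$, the exact switched solution has its $\omega$-limit set within $O(h)$ of $\gamma$ for all $x_0$ in an open subset of $\mathcal O$ of full measure.
\end{itemize}
For these initial points, the Hausdorff error of periodic switching stays bounded away from zero as $h\to0$.
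\end{theorem}

\begin{proof}
\emph{Construction.} For $\theta\in\R/2\pi\mathbb Z$ and complex $|\zeta|<1$, let
\[
E(\theta)=2\theta-\sin\theta,\qquad S(\theta,\zeta)=\big(E(\theta),\ \tfrac1{10}\zeta+\tfrac12e^{i\theta}\big).
\]
Since $1\le E'\le3$, the two preimages of a point under $E$ are at least $2\pi/3$ apart. Hence $S$ embeds the open solid torus in itself. Put $\Lambda=\bigcap_k\operatorname{im}S^k$. On the direct limit of copies of the solid torus under $S$, the map $S$ becomes a diffeomorphism. Let $\mathcal M$ be its suspension, the $4$-manifold with coordinates $(\theta,\zeta,s)$ in which $(\theta,\zeta,1)$ is identified with $(S(\theta,\zeta),0)$.

Choose smooth $\chi_1,\chi_2\ge0$ with integral $1$, supported in $(0,\frac14)$ and $(\frac14,\frac12)$ respectively. On $\mathcal M\times\R$ consider
\begin{equation}\label{sol}
\dot s=1,\qquad \dot\zeta=0,\qquad \dot\theta=\chi_1(s)w-\chi_2(s)w^2\sin\theta,\qquad \dot w=-w+p-p^* .
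\end{equation}
The $\theta$-component is cut off near $|\zeta|=1$ and extended by zero.

Embed $\mathcal M$ in $\R^9$, and identify a tubular neighborhood with the normal bundle. Lift the field by a metric connection and add the field $-\nu$, where $\nu$ is the normal coordinate. Then \eqref{sol} is unchanged and $|\nu|$ decays like $e^{-t}$. Take $u=e^w$ as the tenth coordinate, so that $\dot u=(p-p^*)u-u\log u$. This has the form \eqref{ivp} with $A=\operatorname{diag}(0,\dots,0,1)$.

Write the averaged field as $(Y,-u\log u)$. Here $Y\ne0$, because $\dot s=1$. Let $0\le\beta\le1$ be a smooth cutoff with compact support in the domain of this field, equal to $1$ near the set $\{|\zeta|\le0.9,\ 0\le s\le1,\ |\nu|\le1,\ |w|\le2\}$. Define on $\R^{10}$
\[
F=(\beta Y,\ -\beta u\log u+1-\beta),\qquad f=F-p^*G .
\]
The field $F$ has no zeros. Let $\mathcal O$ be the interior of the same set with $|w|\le1$ in place of $|w|\le2$.

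Between consecutive passages through $s=0$, the angle changes by
\begin{equation}\label{ret}
\theta_{k+1}=R_k(\theta_k)=E\big(g_{\mu_k}(\theta_k+\alpha_k)\big),\qquad \alpha_k=\int\chi_1w\,dt,\qquad \mu_k=\int\chi_2w^2\,dt .
\end{equation}
Here $g_t$ is the flow of $\dot\theta=-\sin\theta$, and the integrals are taken over the $k$th passage. They do not depend on the initial angle.

\medskip\noindent\emph{Proof of i).} The compact set $\overline{\mathcal O}$ is forward invariant under the averaged flow. Its largest invariant subset $\cA\subset\mathcal O$ is the suspension of $\Lambda$, with $\nu=w=0$. So $\cA$ is asymptotically stable. Its entropy is positive because the degree-two map $E$ is a factor of $S|_\Lambda$.

For the averaged flow, $\alpha_k$ and $\mu_k$ are summable. On lifts, $g_\mu'\ge e^{-\mu}$, and $E$ increases the length of an interval by the integral of $1-\cos\theta$ over it. The lengths of the images of an interval under \eqref{ret} are therefore bounded below, and consequently tend to infinity. So, as the initial angle runs through any arc, $\theta_k$ takes every value for all large $k$.

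Given $q=S^j(q')$ with $q'\in\Lambda$, arrange that $\theta_k$ is the angle of $q'$. Then $j$ passages later the orbit is within $O(10^{-j})+o(1)$ of $q$, as $k\to\infty$. By Baire's theorem, a residual set of points of $\mathcal O$ has $\omega$-limit set $\cA$. This also completes H1.

For H2 with scheme (R), note that $G=\partial_w$, so $\lambda_w$ is constant. On $\cA$ we have $\dot\lambda_w=\lambda_w-\chi_1(s)\lambda_\theta$, and $\lambda_\theta$ is constant during each passage. As $\chi_1$ is not constant, $\lambda_\theta=\lambda_w=0$. Next, $\lambda_s=\lambda\cdot F=0$. Finally, $|\lambda_\nu|$ grows like $e^t$ and $\lambda_\zeta$ is multiplied by $10$ at each passage, so boundedness forces both to vanish.

\medskip\noindent\emph{Proof of ii).} Let $U$ be the primitive of $p(t)-p^*$ with mean zero. It has period $mh$ and size $O(h)$. Its mean square is $\mu=\varsigma h^2$, where $\varsigma>0$ depends only on the scheme. The periodic solution of the $w$-equation is
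\[
w_h(t)=\int_{-\infty}^te^{t'-t}\big(p(t')-p^*\big)\,dt'=U(t)+O(h^2),
\]
by two integrations by parts, and it has mean zero. Every solution satisfies $w=w_h+(w(0)-w_h(0))e^{-t}$. For small $h$, orbits from $\mathcal O$ therefore stay where $\beta=1$.

Integrating by parts against $\chi_1$ three times, and against $\chi_2$ once, gives
\[
\alpha_k=O(h^4),\qquad \mu_k=\mu+O(h^3)\qquad\text{for } k\ge k_0(h).
\]
Let $I=(-2\sqrt\mu,2\sqrt\mu)$. Since $E(\theta)=\theta+\theta^3/6+O(\theta^5)$,
\[
R_k(\pm2\sqrt\mu)=\pm2\sqrt\mu\,(1-\mu/3)+O(h^4).
\]
As $R_k$ is increasing on lifts, $R_k(\bar I)\subset I$ for small $h$. On the complementary arc $I^c$,
\[
R_k'\ge(1+2\mu+o(\mu))(1-\mu+o(\mu))\ge1+\mu/2 .
\]

The set $R_k^{-1}(I^c)$ consists of two subarcs of $I^c$, each mapped onto $I^c$. They omit a subarc of length at least $|I|/4$, because $R_k'<4$. For fixed $h$, the maps $R_k$ are uniformly expanding on $I^c$ and uniformly $C^2$, so their compositions along orbits in $I^c$ have bounded distortion. Each iteration thus removes a fixed fraction of the angles that have not yet entered $I$. Hence almost every angle enters $I$ and stays there.

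Entering $I$ is an open condition. By Fubini's theorem it holds on a subset of $\mathcal O$ of full measure. For such orbits, eventually $\theta=O(h)$, $w=O(h)$ and $\zeta_{k+1}=\frac1{10}\zeta_k+\frac12+O(h)$, while $\nu\to0$. Their limit sets lie within $O(h)$ of the closed orbit $\gamma$ through the fixed point $(0,\frac59)$ of $S$.
\end{proof}

\section*{Conclusion}

Finite-time convergence of the PS algorithm does not imply convergence of its limit sets: periodic switching can reduce a hidden chaotic attractor to a thin tube around one cycle. With a random choice between two words, the limit set of one numerical orbit almost surely obeys the two-sided Hausdorff estimate \eqref{haus}. This holds for all hidden attractors of generic systems and, in the stated parameter ranges, of the Rabinovich--Fabrikant system with either scheme and of the generalized Lorenz system with dithering. The estimate concerns the attractor as a set. Convergence of histograms, which depends on how often each part is visited, is not addressed here.

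\begin{thebibliography}{99}
\bibitem{DKC} M.-F. Danca, N. Kuznetsov, G. Chen, Approximating hidden chaotic attractors via parameter switching, Chaos 28 (2018); arXiv:1810.08106.
\bibitem{LK} G.A. Leonov, N.V. Kuznetsov, Hidden attractors in dynamical systems, Int. J. Bifurcation Chaos 23 (2013) 1330002.
\bibitem{MTD} Y. Mao, W.K.S. Tang, M.-F. Danca, An averaging model for chaotic system with periodic time-varying parameter, Appl. Math. Comput. 217 (2010) 355--362.
\bibitem{D13} M.-F. Danca, Convergence of a parameter switching algorithm for a class of nonlinear continuous systems and a generalization of Parrondo's paradox, Commun. Nonlinear Sci. Numer. Simul. 18 (2013) 500--510.
\bibitem{DF} M.-F. Danca, M. Fe\v{c}kan, Note on a parameter switching method for nonlinear ODEs, arXiv:1602.02489.
\bibitem{DFKC} M.-F. Danca, M. Fe\v{c}kan, N. Kuznetsov, G. Chen, Attractor as a convex combination of a set of attractors, Commun. Nonlinear Sci. Numer. Simul. 96 (2021) 105721.
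\bibitem{DC} M.-F. Danca, G. Chen, Approximation and decomposition of attractors of a Hopfield neural network system, arXiv:2405.07567.
\bibitem{KL} P.E. Kloeden, J. Lorenz, Stable attracting sets in dynamical systems and in their one-step discretizations, SIAM J. Numer. Anal. 23 (1986) 986--995.
\bibitem{SH} A.M. Stuart, A.R. Humphries, Dynamical Systems and Numerical Analysis, Cambridge University Press, 1998.
\bibitem{G} L. Gr\"une, Attraction rates, robustness, and discretization of attractors, SIAM J. Numer. Anal. 41 (2003) 2096--2113.
\bibitem{R} D. Ruelle, Small random perturbations of dynamical systems and the definition of attractors, Commun. Math. Phys. 82 (1981) 137--151.
\bibitem{CK} F. Colonius, W. Kliemann, Limit behavior and genericity for nonlinear control systems, J. Differential Equations 109 (1994) 8--41.
\bibitem{CGK} F. Colonius, T. Gayer, W. Kliemann, Near invariance for Markov diffusion systems, SIAM J. Appl. Dyn. Syst. 7 (2008) 79--107.
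\bibitem{AMM} A. Agazzi, J.C. Mattingly, O. Melikechi, Random splitting of fluid models: ergodicity and convergence, arXiv:2201.06643.
\bibitem{KK} P.E. Kloeden, V.S. Kozyakin, The inflation of attractors and their discretization: the autonomous case, Nonlinear Anal. 40 (2000) 333--343.
\bibitem{OGY} E. Ott, C. Grebogi, J.A. Yorke, Controlling chaos, Phys. Rev. Lett. 64 (1990) 1196--1199.
\bibitem{DD} I. Daubechies, R. DeVore, Approximating a bandlimited function using very coarsely quantized data, Ann. of Math. 158 (2003) 679--710.
\bibitem{BK} B. Bonnard, I. Kupka, Generic properties of singular trajectories, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997) 167--186.
\bibitem{S} S. Smale, Differentiable dynamical systems, Bull. Amer. Math. Soc. 73 (1967) 747--817.
\bibitem{PM} Y. Pomeau, P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, Commun. Math. Phys. 74 (1980) 189--197.
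\end{thebibliography}

\end{document}
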